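\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\I{\mathbb{I}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}
\renewcommand{\proofname}{\bf Proof}

\title[Integrated stationary walks that stay positive]
{On the probability that integrated stationary walks stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral of a centered random walk with a finite variance stays positive for $N$ steps with probability of order $N^{-1/4}$. We show that this exponent needs no independence, no mixing and no rate of convergence. For stationary ergodic increments, the quenched invariance principle alone implies that the probability given the past is almost surely $N^{-1/4+o(1)}$, once the walk starts high enough. For martingales with stationary ergodic square integrable increments, the probability is regularly varying and the conditioned path has a universal limit. Both results hold for iterated sums of any order in any convex cone whose Brownian exponent is less than $1$, and this threshold is sharp.
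\end{abstract}

\maketitle

\section{Introduction}
Let $S_n=X_1+\dots+X_n$ be a walk, let $A_n:=S_1+\dots+S_n$ be its integral, and put
$$p_N:=\P\Bigl\{\min_{1\le k\le N}A_k\ge 0\Bigr\}.$$
Sinai~\cite{Sinai} found that $p_N\asymp N^{-1/4}$ for the simple random walk. Vysotsky~\cite{Vys} extended this to several special step distributions and conjectured it for all centered i.i.d.\ steps with a finite variance. Aurzada and Dereich~\cite{AD} proved universality of the exponent, for integrals of any order, under exponential moments. The conjecture was settled by Dembo, Ding and Gao~\cite{DDG}, and Denisov and Wachtel~\cite{DW} obtained $p_N\sim cN^{-1/4}$ under a moment of order $2+\delta$. Limit theorems for the conditioned path are in~\cite{BDW}; see~\cite{AS} for a survey.

The reason to expect the exponent $1/4$ has always been that $S_n$ converges to Brownian motion. Denisov and Wachtel~\cite[Sec.~1]{DW} formulated the hypothesis that, under suitable extra assumptions, convergence of a Markov chain to a diffusion carries the tails of exit times with it. The difficulty is that weak convergence says nothing about events of vanishing probability, and all the proofs above rely on independence.

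The results we know for dependent steps in the Brownian domain of attraction concern the walk itself. Grama, Lauvergnat and Le~Page~\cite{GLL} assume a spectral gap. Denisov and Zhang~\cite{DZ} treat Markov chains in cones whose steps have a constant covariance and uniformly dominated tails. Gallesco et al.~\cite{GGPV} treat random conductances in a half-space. Aurzada, Guillotin-Plantard and P\`ene~\cite{AGP} need little more than stationarity, but they work with the maximum and the records of the walk, and this confines the method to a half-line.

We prove that for stationary steps, qualitative convergence is already enough to transfer the exponent. Let $T$ be an invertible ergodic measure-preserving map of a standard probability space $(\Omega,\F,\P)$. Let $\F_0\subset T^{-1}\F_0$ be a countably generated $\sigma$-algebra, and put $\F_n:=T^{-n}\F_0$. Let $X_n:=X_0\circ T^n$, where $X_0$ is an $\F_0$-measurable vector in $\R^d$. We write $\P_\omega$ and $\E_\omega$ for probability and expectation given the past $\F_0$. Let $W_n$ be the polygonal path through the points $(k/n,S_k/\sqrt n)$, $k\ge0$. The {\it quenched invariance principle} is the following property.

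\smallskip
\noindent{\bf (QIP)} {\it For almost every $\omega$, under $\P_\omega$ the paths $W_n$ converge weakly to a centered Brownian motion $W$ with a fixed nonsingular covariance.}
\smallskip

Apart from nonsingularity, (QIP) holds for all square integrable martingale differences~\cite[p.~520]{DL}. It holds under the Maxwell--Woodroofe condition~\cite{CM}, and for strongly mixing sequences under the Doukhan--Massart--Rio condition~\cite{DMP}. It also holds for many walks in random environments, e.g.~\cite{BB}, where $\F_0$ includes the environment. See~\cite{Pel} for more examples.

Fix an integer $m\ge0$ and a closed convex cone $\C\ne\R^d$ with a nonempty interior. For $x\in\R^d$, put $A^{(0)}_n:=x+S_n$ and $A^{(j)}_n:=\sum_{i=1}^nA^{(j-1)}_i$, and define
$$\tau_x:=\min\bigl\{n\ge1: A^{(m)}_n\notin\C\bigr\},\qquad q_N(x):=\P_\omega\{\tau_x>N\}.$$
The $m$-fold integral of $W$, started inside $\C$, stays there up to time $t$ with probability of order $t^{-\theta}$ for some $\theta>0$; see Proposition~\ref{BM}. For the half-line, $\theta=1/2$ if $m=0$ and $\theta=1/4$ if $m=1$, see~\cite{GJW}. Since $\theta$ does not increase with $m$, we have $\theta\le 1/4$ for $m\ge2$.

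\begin{theo}\label{EXP}
Assume {\rm (QIP)}. Then the following holds for almost every $\omega$.

1. For every $x$, we have $q_N(x)\le N^{-\min\{\theta,1\}+o(1)}$.

2. If $\theta<1$, there is an $x_0(\omega)$ such that $q_N(x)=N^{-\theta+o(1)}$ for all $x\in x_0(\omega)+\C$.
\end{theo}

Some restriction on $x$ is unavoidable, because the past may force the first steps out of the cone. For martingales and their small perturbations we prove more.

\begin{theo}\label{REG}
Let $\theta<1$. Suppose that $S_n=M_n+o(\sqrt n)$ a.s., where $M_n$ is an $(\F_n)$-martingale with $M_0=0$ and increments $M_1\circ T^{n-1}$ that have a finite nonsingular covariance. Fix $x$. Then for almost every $\omega$, either $q_N(x)\le N^{-1+o(1)}$, or
$$q_N(x)=N^{-\theta}\,l_{x,\omega}(N)$$
with a slowly varying function $l_{x,\omega}$. The second case occurs if $x\in x_0(\omega)+\C$. In the second case, the law of $W_N$ under $\P_\omega\{\,\cdot\,|\,\tau_x>N\}$ converges weakly in $C[0,1]$ to a limit that depends only on $m$, $\C$ and the covariance.
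\end{theo}

For the original problem we obtain the following.

\begin{cor*}
Let $d=1$ and assume {\rm (QIP)}. Then on an event of positive probability,
$$\P_\omega\Bigl\{\min_{1\le k\le N}A_k\ge0\Bigr\}=N^{-1/4+o(1)},$$
and hence $p_N\ge N^{-1/4+o(1)}$. Under the assumptions of Theorem~\ref{REG}, the left-hand side is regularly varying a.s.\ on this event. The same holds for every $m$, with $\theta$ in place of $1/4$.
\end{cor*}

For independent steps and $m=1$, the results of~\cite{DDG,DW} are more precise than ours. That precision is not available in the present generality. We show by examples that the slowly varying factor in Theorem~\ref{REG} cannot be dropped, that $p_N$ itself may decay only logarithmically for a martingale, and that the Brownian exponent need not transfer when $\theta>1$.

Some of our tools are familiar. Averaging over the origin is used for persistence in~\cite{AGP}, the functional limit theorem replaces strong approximation in~\cite{DSW,DZ}, and the tail bound in Section~\ref{Sec Upper} follows the argument of Khas'minskii's lemma. The main new ingredient is Proposition~\ref{KEY}. It shows that (QIP) survives conditioning on $\{\sigma>L\}$ for {\it any} stopping time $\sigma$ whose tail decays, roughly, like a power slower than $1/L$.

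Section~\ref{Sec Heur} explains the idea and fixes the notation. Section~\ref{Sec Prep} contains the preparatory results. The two parts of Theorem~\ref{EXP} are proved in Sections~\ref{Sec Upper} and~\ref{Sec Lower}, and Theorem~\ref{REG} in Section~\ref{Sec Reg}. The examples and some questions are in Section~\ref{Sec Concl}.

\section{From heuristics to proofs}\label{Sec Heur}
\subsection{Heuristics for the role of $\theta<1$}
Start a copy of the problem at every time $s$. We say that the origin $s$ is {\it alive at time} $t\ge s$ if $\tau_x\circ T^s>t-s$. About $L^{1-\theta}$ origins in $[0,L)$ should be alive at time $L$. So if $\theta<1$, survival is rare for a given origin, but it is not rare for a trajectory to contain a survivor. A trajectory conditioned on $\{\tau_x>L\}$ should therefore look like an ordinary trajectory seen from one of its survivors.

This suggests applying (QIP) afresh at each scale. There are infinitely many scales and no rate of convergence, so it is not clear that the exceptional events can be summed. However, (QIP) is uniform on some set $G$ of pasts with $\P(G)>0$. All we need is that the conditioned trajectory returns to $G$ without long delays. Kac's formula for the mean return time makes the probabilities of long delays summable over dyadic scales.

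\subsection{Preparatory definitions}
The state $Z_n:=(A^{(0)}_n,\dots,A^{(m)}_n)$ lies in $(\R^d)^{m+1}$. On this space, put
$$|z|:=\max_j|z_j|,\qquad \delta_tz:=(t^{j+1/2}z_j)_{0\le j\le m},\qquad \O:=\{z:z_m\in\Int\C\},$$
and write $z\preceq z'$ if $z'-z\in\C^{m+1}$. Fix a vector $e$ such that the unit ball centered at $e$ lies in $\C$. Put $\mathbf e:=(e,0,\dots,0)$ and $\mathbf 1:=(e,\dots,e)$. Note that $z\preceq|z|\mathbf 1$.

We may start from any $Z_0=z$ by setting $A^{(0)}_n=z_0+S_n$ and $A_n^{(j)}=z_j+\sum_{i=1}^nA_i^{(j-1)}$. Then $(Z_{k+n})_{n\ge0}$ is built from $Z_k$ and $X_{k+1},X_{k+2},\dots$ by the same rule. This rule is {\it monotone}: increasing $Z_0$ in the order $\preceq$ increases every $Z_n$.

On continuous paths $w:[0,\infty)\to\R^d$ with $w(0)=0$, we use the metric
$$\dist(w,v):=\sum_{j\ge1}2^{-j}\min\Bigl\{1,\sup_{[0,j]}|w-v|\Bigr\}$$
and the shifts $w^{(s)}:=w(s+\cdot)-w(s)$. Define $Y=Y^{z,w}$ by $Y_0(t):=z_0+w(t)$ and $Y_j(t):=z_j+\int_0^tY_{j-1}(u)du$. By convergence of Riemann sums,
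\begin{equation}\label{Riemann}
\text{if }\ \delta_L^{-1}Z_0\to z\ \text{ and }\ W_L\to w,\ \text{ then }\ \delta_L^{-1}Z_{\lfloor Lt\rfloor}\to Y^{z,w}(t)\ \text{ locally uniformly.}
\end{equation}

Put $\Delta_n(\omega):=\sup|\E_\omega\Phi(W_n)-\E\Phi(W)|$, where $\Phi$ runs over $1$-Lipschitz functionals with $|\Phi|\le1$. Then (QIP) says that $\Delta_n\to0$ a.s. For a finite stopping time $\rho$, stationarity shows that $\Delta_n\circ T^\rho$ is the same distance for the law of $W_n\circ T^\rho$ given $\F_\rho$.

\begin{lem}\label{TRANSFER}
Let $\mathcal E_L$ be a property of the path $W_L$, and let $F$ be a Borel set of paths. Suppose that $\mathcal E_L$ holds for all large $L$ along any sequence of such polygonal paths that converges to an element of $F$. Then for each $\eps>0$ there are $\varkappa>0$ and $\ell$ such that $\P_\omega(\mathcal E_L)\ge\P\{W\in F\}-\eps$ whenever $L\ge\ell$ and $\Delta_L(\omega)\le\varkappa$.
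\end{lem}
\begin{proof}
Otherwise the inequality fails for some $L_i\to\infty$ and $\omega_i$ with $\Delta_{L_i}(\omega_i)\to0$. Skorokhod's representation and Fatou's lemma give a contradiction.
\end{proof}

\section{Conditioned walks and killed Brownian motion}\label{Sec Prep}
\subsection{Conditioning on a long survival}
Let $\sigma$ be an arbitrary stopping time of $(\F_n)$ with values in $\{1,2,\dots,\infty\}$. Put
$$r_n:=\P_\omega\{\sigma>n\},\qquad D_L:=\frac{r_0+\dots+r_{L-1}}{Lr_L}=\frac{\E_\omega\min\{\sigma,L\}}{Lr_L},$$
with $D_L:=\infty$ if $r_L=0$. Since $r_n$ is nonincreasing,
\begin{equation}\label{doubling}
D_L\le C\ \text{ and }\ 1\le J\le L\quad\text{imply}\quad r_J\le CLr_L/J\ \text{ and }\ D_J\le CL/J.
\end{equation}

The first lemma compares conditioned trajectories with ordinary ones. It uses only stationarity.

\begin{lem}\label{CONT}
For any event $B$, any $L\ge1$ and any $C,\eps>0$,
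$$\P\bigl\{D_L\le C,\ \P_\omega\{B\,|\,\sigma>L\}\ge\eps\bigr\}\le\frac{4C}{\eps^2}\,\P\Bigl(\bigcup_{s=0}^{L-1}T^{-s}B\Bigr).$$
\end{lem}
\begin{proof}
Denote the event on the left by $H\in\F_0$ and the union on the right by $B^*$. Put
$$\xi:=\I_H\I_{\{\sigma>L\}}/r_L,\qquad\xi_t:=\xi\circ T^t,\qquad U:=\xi_0+\dots+\xi_{L-1},$$
where $\xi:=0$ outside $H$. We have $\E(\xi_t|\F_t)\le1$, and $\{\sigma>L\}\subset\{\sigma>t\}\in\F_t$ for $0\le t<L$. Hence on $H$,
$$\E_\omega(\xi U)\le\frac1{r_L}\sum_{t=0}^{L-1}\E_\omega\bigl(\I_{\{\sigma>t\}}\xi_t\bigr)\le\frac1{r_L}\sum_{t=0}^{L-1}r_t\le CL.$$
With $u:=2CL/\eps$ this gives $\E_\omega(\xi\I_{\{U>u\}})\le\eps/2$, while $\E_\omega(\xi\I_B)\ge\eps$ on $H$. So the variable $\zeta:=\xi\I_B\I_{\{U\le u\}}$ satisfies $\E\zeta\ge\eps\P(H)/2$.

We claim that $\sum_{s=0}^{L-1}\zeta\circ T^s\le u\I_{B^*}$. The sum vanishes outside $B^*$. If $s$ is the index of its first nonzero term, then the sum is at most $\xi_s+\dots+\xi_{L-1}\le U\circ T^s\le u$. This proves the claim, and taking expectations gives $L\eps\P(H)/2\le u\P(B^*)$.
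\end{proof}

Let $G\in\F_0$ have a positive probability and let $\eta>0$. A time $t$ with $T^t\omega\in G$ is called a {\it visit} to $G$. Let $B_L$ be the event that for some integer $s\in[0,L]$, the interval $[s,s+\eta L]$ contains no visit.

\begin{lem}\label{VISITS}
For any $C,\eps>0$,
$$\lim_{\ell\to\infty}\sup_\sigma\P\bigl\{\exists L\ge\ell:\ D_L\le C,\ \P_\omega\{B_L\,|\,\sigma>L\}>\eps\bigr\}=0.$$
\end{lem}
\begin{proof}
Let $t_G\ge1$ be the first visit after time $0$, and put
$$B'_J:=\bigcup_{-J\le t<2J}T^{-t}\bigl(G\cap\{t_G>\eta J\}\bigr).$$
Suppose there is a visit in $[-\ell/2,-1]$. This event belongs to $\F_0$, and its probability tends to $1$ by ergodicity. Let $L\ge\ell$ be as in the statement, and let $J$ be the power of $2$ with $J\le L<2J$. Looking at the last visit before an empty interval, we see that $B_L$ implies $B'_J$. By \eqref{doubling}, $D_J\le2C$ and
$$\P_\omega\{B'_J\,|\,\sigma>J\}\ge\eps r_L/r_J\ge\eps/(2C).$$
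By Lemma~\ref{CONT}, the probability that these two inequalities hold for some dyadic $J>\ell/2$ is at most
$$\frac{32C^3}{\eps^2}\sum_{J=2^k>\ell/2}4J\,\P\bigl(G\cap\{t_G>\eta J\}\bigr).$$
This does not depend on $\sigma$. It is the tail of a convergent series, because $\E(t_G\I_G)=1$ by Kac's formula.
\end{proof}

\begin{prop}\label{KEY}
Assume {\rm (QIP)}. For any $C,\eps>0$,
$$\lim_{\ell\to\infty}\sup_\sigma\P\bigl\{\exists L\ge\ell:\ D_L\le C,\ \E_\omega(\Delta_L\circ T^L\,|\,\sigma>L)>\eps\bigr\}=0.$$
\end{prop}
\begin{proof}
Put $\eps_1:=\eps/(2+18C)$. The functional
$$\Psi(w):=\sup\bigl\{\dist(w^{(s)},w^{(t)}):\ 0\le s\le t\le1,\ t-s\le\eta\bigr\}$$
takes values in $[0,1]$ and is $8$-Lipschitz. Choose $\eta\le1/4$ so small that $\E\Psi(W)\le\eps_1$. Choose $n_0\ge2$ so that $G:=\{\Delta_n\le\eps_1\text{ for all }n\ge n_0\}$ has a positive probability.

Let $L\ge n_0$. Let $\rho$ and $\rho'$ be the first visits to $G$ in $[L,\infty)$ and $[L/2,\infty)$, respectively. They are finite by ergodicity. Given $\F_\rho\supset\F_L$, the law of $W_L\circ T^\rho$ is within $\eps_1$ of the law of $W$. Hence
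$$\Delta_L\circ T^L\le\eps_1+\E\bigl(\dist(W_L\circ T^L,W_L\circ T^\rho)\,\big|\,\F_L\bigr).$$
Outside $B_L$ we have $\rho'\le L\le\rho\le L+\eta L$. Both paths in the last formula are then shifts of $W_L\circ T^{\rho'}$, by times in $[0,1]$ that differ by at most $\eta$. Therefore
$$\dist(W_L\circ T^L,W_L\circ T^\rho)\le\I_{B_L}+\Psi(W_L\circ T^{\rho'}).$$
The last term has mean at most $9\eps_1$ given $\F_{\rho'}$, and $\{\sigma>L\}\subset\{\sigma>\lceil L/2\rceil\}\in\F_{\rho'}$. If $D_L\le C$, then $r_{\lceil L/2\rceil}\le2Cr_L$ by \eqref{doubling}, and so
$$\E_\omega(\Delta_L\circ T^L\,|\,\sigma>L)\le\eps_1+\P_\omega\{B_L\,|\,\sigma>L\}+18C\eps_1.$$
It remains to apply Lemma~\ref{VISITS} with $\eps_1$.
\end{proof}

\subsection{The Brownian problem}
Write $\P_z$ for the law of $Y=Y^{z,W}$, and let $\Gamma_t$ be the event that $Y_m\in\C$ on $[0,t]$. For $K\ge1$ and $z\in\O$, put
$$Q_K\phi(z):=\E_z\bigl(\phi(\delta_K^{-1}Y(K-1));\ \Gamma_{K-1}\bigr).$$
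Since $Y(t)$ has a density for $t>0$, these are sub-Markov kernels on $\O$. The Markov property and scaling give $Q_KQ_{K'}=Q_{KK'}$. The next statement is a standard application of Perron--Frobenius theory.

\begin{prop}\label{BM}
(a) For $z\in\O$ and $t>0$, we have $Y_m\in\Int\C$ on $[0,t]$ $\P_z$-a.s.\ on $\Gamma_t$.

(b) There are $\theta>0$, a function $h>0$ on $\O$, and a probability measure $\nu$ on $\O$ with an a.e.\ positive density, such that $\nu Q_K=K^{-\theta}\nu$ and, for every bounded Borel $\phi$,
$$K^\theta Q_K\phi(z)\to h(z)\nu(\phi)\quad\text{as }K\to\infty,$$
uniformly on bounded subsets of $\O$.

(c) There is a $c$ such that $\P_z(\Gamma_t)\le c(1+|z|)^{2\theta}(1+t)^{-\theta}$ for all $z$ and $t$.
\end{prop}
\begin{proof}
(a) Adding the drift $aue$ to $W(u)$ adds $au^{m+1}e/(m+1)!$ to $Y_m(u)$. So for each path there is at most one $a$ for which $Y_m$ stays in $\C$ and touches its boundary. By Fubini's theorem this event is null for almost every $a$, and by the Cameron--Martin theorem it is null for $a=0$.

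(b) Let $\gamma$ be the law of $Y(1)$ under $\P_0$, a nondegenerate Gaussian measure. By scaling, $\gamma$ is invariant for the kernel $Q_2$ with the killing removed. In coordinates where $\gamma$ is standard, that kernel is $N(Mz,I-MM^\top)$ for some matrix $M$. Its covariance is nonsingular, so $\|M\|<1$. Its density $k(z,y)$ with respect to $\gamma$ satisfies
$$\int k(z,y)^2\gamma(dy)=c\exp\bigl\langle Mz,(I+MM^\top)^{-1}Mz\bigr\rangle .$$
The right-hand side is locally bounded, and it is $\gamma$-integrable because $\|M\|<1$. Thus $Q_2$ is a Hilbert--Schmidt operator on $L^2(\O,\gamma)$, and it turns $L^2$ convergence into uniform convergence on bounded sets.

The kernel of $Q_2$ is $k(z,y)$ times the probability that the corresponding bridge of $Y_m$ stays in $\C$. The support of this Gaussian bridge contains all smooth curves with the prescribed derivatives of orders $0,\dots,m$ at both ends. For $z,y\in\O$, some such curve lies in the open connected set $\Int\C$. So the kernel is strictly positive.

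By Jentzsch's theorem~\cite[Theorems V.5.2 and V.6.6]{Sch}, the spectral radius of $Q_2$ is a positive, algebraically simple eigenvalue, and the rest of the spectrum has a smaller modulus. The eigenfunctions $h$ of $Q_2$ and $h^*$ of its adjoint are a.e.\ positive. Normalize them so that $\nu:=h^*\gamma$ is a probability measure and $\nu(h)=1$. The eigenvalue equation defines $h>0$ everywhere on $\O$.

As $Q_K$ commutes with $Q_2$, we have $\nu Q_K=\lambda(K)\nu$. The function $\lambda(K)=\nu Q_K1$ is multiplicative, monotone and less than $1$ for $K>1$. So $\lambda(K)=K^{-\theta}$ with $\theta>0$. Finally, write $Q_K=Q_2Q_2^nQ_{K'}$ with $K'\in[1,2)$, and use that $2^{n\theta}Q_2^n$ converges in the operator norm to the projection $\phi\mapsto\nu(\phi)h$.

(c) We have $z\preceq\delta_b\mathbf 1$ for $b=(1+|z|)^2$. By monotonicity, scaling and (b), we get $\P_z(\Gamma_t)\le\P_{\mathbf 1}(\Gamma_{t/b})\le c(1+t/b)^{-\theta}\le cb^\theta(1+t)^{-\theta}$.
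\end{proof}

\section{The upper bound}\label{Sec Upper}
Fix $x$ and a number $\beta$ with $1-\min\{\theta,1\}<\beta<1$. We shall bound the number of origins that are alive at the same time.

1. {\it Brownian paths.} For $n\ge1$, let $F_n$ be the set of paths $w$ such that, for some $s\in[0,1]$, the function $Y_m^{0,w^{(s)}}$ stays in $\C$ on $[0,n-s]$. These sets are closed and decreasing, $F_n$ depends only on $w$ on $[0,n]$, and $F_1$ contains all paths. Whatever $s$ is,
$$Y^{0,w^{(s)}}(1-s)\preceq2\sup_{[0,1]}|w|\cdot\mathbf 1.$$
So monotonicity and Proposition~\ref{BM}(c) give $\P\{W\in F_n\}\le cn^{-\theta}$.

For an integer $K$, put $\Pi:=\sum_{n=1}^K\P\{W\in F_n\}\ge1$ and
$$\N_j(w):=\#\bigl\{0\le i<j:\ w^{(i)}\in F_{j-i}\bigr\},\qquad 0\le j<K.$$
If $i_1<\dots<i_r$ are all counted in $\N_j(W)$ and $i_{r+1}:=j$, then the independent events $\{W^{(i_l)}\in F_{i_{l+1}-i_l}\}$ all occur. Hence $\E\binom{\N_j(W)}{r}\le\Pi^r$, and $\E(1+\frac1{2\Pi})^{\N_j(W)}\le2$. Since $(1+\frac1{2\Pi})^\Pi\ge\frac32$,
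$$\P\Bigl\{\max_{j<K}\N_j(W)>5\Pi\log K\Bigr\}\le2K(3/2)^{-5\log K}\le2/K.$$
Put $b:=1+5\Pi\log K$ and $j_0:=\lceil\log_2(4K)\rceil$. Fix $K\ge16$ so large that $bj_0\le K^\beta$.

2. {\it One scale.} Split $[0,KL)$ into the blocks $I_i:=[iL,(i+1)L)$. Let $\mathcal E_L$ be the event that for every $t<KL$, at most $b$ blocks contain an origin alive at time $t$.

If $t\in I_j$ and $i<j$, an origin of $I_i$ that is alive at time $t$ is also alive at time $jL$. Suppose that $W_L\to w$ and that such an origin exists for infinitely many $L$. Passing to a subsequence along which its rescaled position converges, we get $w^{(i)}\in F_{j-i}$ from \eqref{Riemann}. So Lemma~\ref{TRANSFER} applies with $F=\{\max_j\N_j\le b-1\}$. It gives $\varkappa$ and $\ell$ such that $\P_\omega(\mathcal E_L)\ge3/4$ whenever $L\ge\ell$ and $\Delta_L\le\varkappa$.

3. {\it All scales.} Take $L_0\ge\ell$ so large that $G:=\{\Delta_n\le\varkappa\text{ for all }n\ge L_0\}$ has a positive probability. For an integer interval $I$, put
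$$\A(I):=\max_{t\in I}\#\{s\in I:\ s\le t,\ s\text{ is a visit to }G,\ s\text{ is alive at time }t\}.$$
This variable is $\F_{\max I}$-measurable and increasing in $I$. It is also subadditive over adjacent intervals, because an origin that is alive at some time is alive at all earlier times since its start. Put $L_k:=K^kL_0$ and $a_k:=K^{\beta k}L_0$. We prove by induction that
\begin{equation}\label{induction}
\P_\omega\bigl\{\A([0,L_k))>a_k\bigr\}\le1/2\quad\text{a.s.}
\end{equation}
For $k=0$ this is trivial. Assume it for some $k$.

Put $\rho_0:=0$, and let $\rho_{j+1}$ be the first $t$ with $\A([\rho_j,t])>a_k$. These are stopping times. By \eqref{induction} and stationarity, $\P\{\rho_{j+1}<L_k\,|\,\F_{\rho_j}\}\le1/2$ on $\{\rho_j<L_k\}$. Since $\A([\rho_j,\rho_{j+1}))\le a_k$, subadditivity gives
\begin{equation}\label{tail}
\P_\omega\bigl\{\A([0,L_k))>ja_k\bigr\}\le\P_\omega\{\rho_j<L_k\}\le2^{-j}\quad\text{a.s.}
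\end{equation}

If $\rho$ is the first visit to $G$ in $[0,\infty)$, then $\A([0,L_{k+1}))\le\A([0,L_{k+1}))\circ T^\rho$. So it suffices to prove \eqref{induction} for $k+1$ when $\omega\in G$. Use the blocks of length $L_k$. By \eqref{tail}, applied at the start of each block, $\max_i\A(I_i)>j_0a_k$ has $\P_\omega$-probability at most $K2^{-j_0}\le1/4$. By Step~2, $\mathcal E_{L_k}$ fails with probability at most $1/4$. Outside these two events, $\A([0,L_{k+1}))\le bj_0a_k\le a_{k+1}$. The induction is complete.

An origin in $[0,L_k)$ that survives for $L_k$ steps is alive at time $L_k-1$. By stationarity and \eqref{tail},
$$L_k\,\E\bigl(\I_Gq_{L_k}(x)\bigr)\le\E\A([0,L_k))\le2a_k,$$
that is, $\E(\I_Gq_{L_k}(x))\le2K^{-(1-\beta)k}$. The Borel--Cantelli lemma and monotonicity in $N$ give $q_N(x)\le N^{-(1-\beta)+o(1)}$ a.s.\ on $G$. Let $L_0\to\infty$, so that $\P(G)\to1$, and then let $\beta$ decrease to $1-\min\{\theta,1\}$. By monotonicity in $x$, it is enough to consider the countably many points $x=ne$. This proves Part~1 of Theorem~\ref{EXP}.

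\section{The lower bound}\label{Sec Lower}
Let $\theta<1$. We require the walk to pass a sequence of checkpoints, and we use Proposition~\ref{KEY} to restart it at each of them.

1. {\it One step.} For an integer $K>2$, let $\mathcal E_{L,K}$ be the event that, starting from $Z_0=\delta_L\mathbf e$, we have $A^{(m)}_n\in\C$ for all $n\le(K-1)L$ and $Z_{(K-1)L}\succeq\delta_{KL}\mathbf e$. Let $F$ be the set of paths $w$ such that $Y=Y^{\mathbf e,w}$ satisfies
$$Y_0\in\Int\C\text{ on }[0,1],\qquad Y_m\in\Int\C\text{ on }[1,K-1],\qquad\delta_K^{-1}Y(K-1)\in\mathbf e+(\Int\C)^{m+1}.$$
By \eqref{Riemann}, the hypothesis of Lemma~\ref{TRANSFER} holds. Here the first condition keeps all the iterated sums in $\C$ during the first $L$ steps.

The first condition has a positive probability and implies $Y(1)\in\O$. Given the path up to time $1$, the other two have probability $Q_{K/2}\phi(\delta_2^{-1}Y(1))$, where $\phi$ is the indicator of $\mathbf e+(\Int\C)^{m+1}$. By Proposition~\ref{BM} and Fatou's lemma, there are $c\in(0,1)$ and $K_0$ such that $\P\{W\in F\}\ge3cK^{-\theta}$ for $K\ge K_0$. We may assume that $cK_0^{1-\theta}\ge2$. For every $K\ge K_0$, Lemma~\ref{TRANSFER} gives $\varkappa_K$ and $\ell_K$ such that
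\begin{equation}\label{step}
\P_\omega(\mathcal E_{L,K})\ge2cK^{-\theta}\quad\text{if }L\ge\ell_K\text{ and }\Delta_L\le\varkappa_K.
\end{equation}

2. {\it The checkpoints.} Put $c_0:=\frac12\P\{e+W\in\Int\C\text{ on }[0,1]\}$. By Proposition~\ref{KEY}, we can increase $\ell_K$ so that for every stopping time $\sigma$, the event
$$H_K:=\bigl\{\exists L\ge\ell_K:\ D_L\le K+1/c_0,\ \E_\omega(\Delta_L\circ T^L\,|\,\sigma>L)>\varkappa_K/2\bigr\}$$
has probability at most $2^{-K}$. Take an integer $L_0\ge\ell_{K_0}$ and put $L_{k+1}:=K_kL_k$. Here $K_{k+1}:=K_k+1$ if $L_{k+1}\ge\ell_{K_k+1}$, and $K_{k+1}:=K_k$ otherwise. Then $L_k\ge\ell_{K_k}$, $K_k\to\infty$ and $K_k\le K_0+k$. In particular,
\begin{equation}\label{slow}
k=o(\log L_k),\qquad\log L_{k+1}\sim\log L_k.
\end{equation}

Fix $j$, start the walk at $x_j:=2\sqrt{L_j}\,e$, and put
$$\sigma:=\min\Bigl\{\tau_{x_j},\ \min\{L_k:\ k\ge j,\ Z_{L_k}\not\succeq\delta_{L_k}\mathbf e\}\Bigr\},\qquad u_k:=\P_\omega\{\sigma>L_k\}.$$
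If $e+W_{L_j}\in\C$ on $[0,1]$, then $\sigma>L_j$. By (QIP), the probability of
$$\Omega_j:=\{u_j\ge c_0\}\setminus\bigcup_{K\ge K_j}H_K$$
therefore tends to $1$ as $j\to\infty$.

3. {\it Induction.} We claim that a.s.\ on $\Omega_j$,
\begin{equation}\label{ratio}
u_{k+1}\ge cK_k^{-\theta}u_k\quad\text{for all }k\ge j.
\end{equation}
Suppose this is known for the indices $j,\dots,k-1$. For these indices $L_{i+1}u_{i+1}\ge2L_iu_i$, whence
$$\E_\omega\min\{\sigma,L_k\}\le L_j+\sum_{i=j}^{k-1}K_iL_iu_i\le(1/c_0+K_k)L_ku_k.$$
Thus $D_{L_k}\le K_k+1/c_0$. Since $\omega\notin H_{K_k}$, Markov's inequality gives
$$\P_\omega\bigl\{\sigma>L_k,\ \Delta_{L_k}\circ T^{L_k}\le\varkappa_{K_k}\bigr\}\ge u_k/2.$$
On $\{\sigma>L_k\}$ we have $Z_{L_k}\succeq\delta_{L_k}\mathbf e$. By monotonicity, this event and $T^{-L_k}\mathcal E_{L_k,K_k}$ together imply $\sigma>L_{k+1}$. Conditioning on $\F_{L_k}$ and using \eqref{step}, we get \eqref{ratio}.

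By \eqref{slow} and \eqref{ratio}, $q_N(x_j)\ge N^{-\theta+o(1)}$ a.s.\ on $\Omega_j$. Almost every $\omega$ lies in some $\Omega_j$, and we take $x_0(\omega):=x_j$ for the first such $j$. Monotonicity and Part~1 complete the proof of Theorem~\ref{EXP}.

\begin{proof}[{\bf Proof of the Corollary}]
Choose $a>0$ such that $G:=\{q_N(a)=N^{-\theta+o(1)}\}$ has a positive probability. The backward sums $X_{-n+1}+\dots+X_0$ are a.s.\ unbounded from above. Indeed, their maximum over $n\le N$ has the law of $\max_{k<N}(S_N-S_k)$, which tends to infinity in probability. Hence there is an $n$ such that, with a positive probability, $G$ occurs and the $n$th backward sum is the first one to reach $a$. Shifting by $n$, we see that
$$H:=\{S_1>0,\dots,S_{n-1}>0,\ S_n\ge a\}\cap T^{-n}G$$
has a positive probability. By monotonicity, $q_N(0)\ge\E_\omega(\I_H\,q_N(a)\circ T^n)$. By Fatou's lemma, $N^{\theta+\eps}q_N(0)\to\infty$ for every $\eps>0$ on $\{\P_\omega(H)>0\}$, and likewise for $\E q_N(0)$. The rest follows from Theorems~\ref{EXP} and~\ref{REG}.
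\end{proof}

\section{Regular variation}\label{Sec Reg}
We now prove Theorem~\ref{REG}. The martingale satisfies (QIP) by~\cite{DL}, and so does $S_n$, because $R_n:=S_n-M_n$ is a.s.\ $o(\sqrt n)$. What is still missing is tightness of the conditioned walk. Write $\tau:=\tau_x$ and $v:=\E|M_1|^2$, and put
$$V_n:=\frac1{2v}\sum_{i=1}^n\E\bigl(|M_i-M_{i-1}|^2\,\big|\,\F_{i-1}\bigr),\qquad\sigma:=\max\{\tau,\lceil V_\tau\rceil\},$$
with $\sigma:=\infty$ if $\tau=\infty$. This is a stopping time, since $\{\sigma\le n\}=\{\tau\le n,V_\tau\le n\}$. Below, $r_n$ and $D_L$ refer to $\sigma$, and $q_n:=q_n(x)\le r_n$.

1. {\it A set of good pasts.} By the ergodic theorem, $V_n\circ T^{-n}/n\to1/2$ a.s. We also have $R_n\circ T^{-n}=o(\sqrt n)$ a.s. To see this, fix $\eps>0$ and take $n_1$ such that $\{|R_n|\le\eps\sqrt n+n_1\text{ for all }n\}$ has a positive probability. By the ergodic theorem, for all large $n$ this set contains $T^{-s}\omega$ for some $s\in[n,2n]$. Then
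$$|R_n\circ T^{-n}|=|R_s-R_{s-n}|\circ T^{-s}\le2\eps\sqrt{2n}+2n_1.$$
Therefore, for a large $n_0$, the event
$$G:=\bigl\{V_n\circ T^{-n}\le\tfrac23n+n_0\ \text{ and }\ |R_n\circ T^{-n}|\le\tfrac14\sqrt n+n_0\ \text{ for all }n\bigr\}\in\F_0$$
has a positive probability. For large $L$, a visit to $G$ in $[L,5L/4]$ implies
\begin{equation}\label{good}
V_L\le L,\qquad\max_{n\le L}|R_n|\le\sqrt L.
\end{equation}

Call a sequence $L\to\infty$ {\it tame} for $\omega$ if $D_L(\omega)$ is bounded along it. Apply Lemma~\ref{VISITS} and Proposition~\ref{KEY} with all rational $C$ and $\eps$. They show that for almost every $\omega$, along every tame sequence and given $\sigma>L$, the probability of \eqref{good} tends to $1$ and the mean of $\Delta_L\circ T^L$ tends to $0$. We fix such an $\omega$.

Suppose there is no tame sequence, so that $D_L\to\infty$. The sums $\Sigma_L:=r_0+\dots+r_{L-1}$ satisfy $\Sigma_{L+1}/\Sigma_L=1+1/(LD_L)$. Hence $\Sigma_L=L^{o(1)}$ and $q_L\le\Sigma_L/L=L^{-1+o(1)}$. This is the first case of the theorem, and Theorem~\ref{EXP} excludes it for $x\in x_0(\omega)+\C$. From now on we assume that a tame sequence exists.

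2. {\it Tightness.} Consider a sequence with $D_L\le C$. If $\sigma>L$ and $V_L\le L$, then $\tau>L$. Hence
\begin{equation}\label{q=r}
q_L\sim r_L.
\end{equation}
As $V_n$ is predictable, $\kappa:=\min\{\tau,L,\min\{n\ge0:V_{n+1}>L\}\}$ is a stopping time. It satisfies $V_\kappa\le\min\{\sigma,L\}$, so
$$\E_\omega|M_\kappa|^2=2v\,\E_\omega V_\kappa\le2vCLr_L.$$
On $\{\tau>L,V_L\le L\}$ we have $\kappa=L$. Apply Doob's inequality at the level $y\sqrt L/2$ and use \eqref{good} and \eqref{q=r}. For $y\ge4$ this gives
\begin{equation}\label{tight}
\limsup\P_\omega\Bigl\{\max_{n\le L}|x+S_n|>y\sqrt L\ \Big|\ \tau>L\Bigr\}\le8vCy^{-2}.
\end{equation}

Let $\mu_L$ be the law of $\delta_L^{-1}Z_L$ given $\tau>L$. Since $|\delta_L^{-1}Z_L|\le\max_{n\le L}|x+S_n|/\sqrt L$, these laws are tight. Pass to a subsequence along which $\mu_L$ converges to some $\mu$. By Step~1 and \eqref{q=r}, given $\tau>L$,
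\begin{equation}\label{product}
\bigl(\delta_L^{-1}Z_L,\ W_L\circ T^L\bigr)\ \text{ converges in law to }\ \mu\otimes\mathrm{Law}(W).
\end{equation}

By \eqref{doubling}, the sequence $\lceil L/2\rceil$ is tame as well. Apply \eqref{product} to it, along a further subsequence. Given $\tau>\lceil L/2\rceil$, the law of $\delta_L^{-1}Z_L$ then converges to a mixture of translates of one nondegenerate Gaussian law. Let $g$ be the maximum of this Gaussian density. Since $\limsup q_{\lceil L/2\rceil}/q_L\le2C$, the measure $\mu$ has a density bounded by $2Cg$. In particular, it is carried by $\O$.

Thus $\mu$ belongs to the class $\mathcal M_C$ of probability measures on $\O$ with densities at most $2Cg$ and with $\mu\{|z|>y\}\le8vCy^{-2}$ for $y\ge4$. Parts (b) and (c) of Proposition~\ref{BM}, together with $2\theta<2$, give
\begin{equation}\label{uniform}
\sup_{\mu\in\mathcal M_C}\bigl|K^\theta\mu Q_K\phi-\mu(h)\nu(\phi)\bigr|\to0\quad\text{as }K\to\infty
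\end{equation}
for every bounded $\phi$. Moreover, $\inf_{\mathcal M_C}\mu(h)>0$. Indeed, half of the mass of $\mu$ lies in a fixed ball, and within this ball the set $\{h<\eps\}$ has a small volume for small $\eps$.

Now let $L'\ge L$ and $L'/L\to K$. By \eqref{Riemann}, \eqref{product} and Proposition~\ref{BM}(a), for every bounded continuous $\phi$,
\begin{equation}\label{evolution}
\frac{q_{L'}}{q_L}\,\mu_{L'}(\phi)\to\mu Q_K\phi.
\end{equation}
In particular, $q_{L'}/q_L$ has a positive limit. So the sequence $L'$ is tame, and $r_{L'}\sim q_{L'}$.

3. {\it The whole sequence is tame.} Along the subsequence of Step~2, bounded convergence and \eqref{evolution} give, for every integer $K\ge2$,
$$\limsup D_{KL}\le\frac{C+\int_1^K\mu Q_t1\,dt}{K\mu Q_K1}.$$
By \eqref{uniform}, the right-hand side tends to $1/(1-\theta)$ as $K\to\infty$. Put $\mathcal L:=\{L:D_L\le2/(1-\theta)\}$. We have shown that for every tame sequence there is a $K\ge2$ such that $KL\in\mathcal L$ for infinitely many of its terms.

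Hence $\mathcal L$ is infinite. The ratios of its consecutive elements are bounded. Otherwise, the smaller elements of pairs whose ratios tend to infinity would form a tame sequence with no such $K$. By \eqref{doubling}, $D_L\le C$ for some $C$ and all $L$.

4. {\it Conclusion.} Let $\mu$ be any limit point of $\mu_L$. Applying \eqref{evolution} to the times $\lfloor L/K\rfloor$ and $L$, we find that $\mu=\mu'Q_K/\mu'Q_K1$ for some $\mu'\in\mathcal M_C$. Letting $K\to\infty$ and using \eqref{uniform}, we get $\mu=\nu$. So $\mu_L\to\nu$, and \eqref{evolution} becomes $q_{\lfloor KL\rfloor}/q_L\to K^{-\theta}$. This is the regular variation.

Finally, fix $\eta\in(0,1)$ and apply \eqref{product} with $L=\lfloor\eta N\rfloor$. Given $\tau>N$, the process $\delta_N^{-1}Z_{\lfloor Nt\rfloor}$, $t\in[\eta,1]$, converges in law to $Y(t-\eta)$, where $\delta_\eta^{-1}Y(0)$ has law $\nu$ and $Y$ is then conditioned on $\Gamma_{1-\eta}$. For $\eta\le\eps^2/16$, \eqref{tight} and the regular variation give
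$$\limsup_{N\to\infty}\P_\omega\Bigl\{\max_{n\le\eta N}|x+S_n|>\eps\sqrt N\ \Big|\ \tau>N\Bigr\}\le8vC\eps^{-2}\eta^{1-\theta},$$
which vanishes as $\eta\to0$. So the conditioned laws of $W_N$ are tight in $C[0,1]$. Their limit is determined by its restrictions to the intervals $[\eta,1]$, which we have just identified. Theorem~\ref{REG} is proved.

\section{Examples, open questions and concluding remarks}\label{Sec Concl}
In the examples, $\eps_n$ are independent standard Gaussian vectors, independent of all other ingredients.

1. {\it Conditioning on the past is needed, and the threshold $1$ is sharp.}

Let $\mathcal R\subset\mathbb Z$ be a stationary renewal set whose spacings $\xi$ satisfy $\P\{\xi>n\}\sim1/(n\log^2n)$. Then $X_n:=\eps_n\I_{\{n\in\mathcal R\}}$ are stationary ergodic martingale differences in their natural filtration. For $d=1$,
$$p_N\ge\P\{\mathcal R\cap[1,N]=\varnothing\}\sim c/\log N.$$
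So the upper bound fails for $p_N$. It does hold if the convergence in (QIP) is uniform in $\omega$, since then $G=\Omega$ in Section~\ref{Sec Upper}.

For any cone and any $x\in\C$, the walk survives if its first nonzero step lies in $\C$ and the next spacing exceeds $N$. Hence $q_N(x)\ge c/(N\log^2N)$. If $\theta>1$, Theorem~\ref{EXP} then gives $q_N(x)=N^{-1+o(1)}$, which is not the Brownian rate. An instance is $m=1$ and the orthant in $\R^5$, where $\theta=5/4$.

2. {\it The slowly varying factor in Theorem~\ref{REG} is needed.}

Let $d=m=1$ and $\C=[0,\infty)$. Let $U^k$, $k\ge0$, be independent centered stationary Gaussian sequences with covariances $\exp(-n^24^{-k})$. Put $S_n:=M_n+R_n$, where
$$M_n:=\eps_1+\dots+\eps_n,\qquad R_n:=\sum_{k\ge0}(k+1)^{-1/4}2^{k/2}(U^k_n-U^k_0).$$
Let $\F_0$ be generated by all the $U^k_n$ and by $\eps_n$, $n\le0$. The system is ergodic, being a product of mixing ones. For $1\le i\le j$, the covariance of $U^k_i-U^k_0$ and $U^k_j-U^k_0$ is at least $1-\exp(-i^24^{-k})$, and for $i=j$ it is twice this number. Hence
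\begin{equation}\label{cov}
\E R_i^2\le Ci(\log2i)^{-1/2},\qquad\E R_iR_j\ge ci(\log2i)^{-1/2}.
\end{equation}
Dyadic decomposition of $R_n$ gives
$$\Bigl\|\max_{n\le2^K}|R_n|\Bigr\|_8\le C\sum_{l=0}^K2^{(K-l)/8}2^{l/2}(l+1)^{-1/4}\le C2^{K/2}K^{-1/4}.$$
By the Borel--Cantelli lemma, $R_n=o(\sqrt n)$ a.s., so Theorem~\ref{REG} applies. We claim that with probability at least $1/2$,
\begin{equation}\label{liminf}
\liminf_{N\to\infty}N^{1/4}q_N(x)=0\quad\text{for all }x.
\end{equation}

Fix $x\ge0$. For $r\in\R^N$, put
$$\Lambda(r):=\log\P\Bigl\{\sum_{i=1}^n(x+M_i+r_i)\ge0\text{ for all }n\le N\Bigr\}.$$
This function is smooth, nondecreasing in each coordinate, and concave by Pr\'ekopa's theorem. Let $\lambda_i\ge0$ be its partial derivatives at $0$. Prepending a step larger than $x$ and using~\cite{DDG}, we get $\Lambda(0)\le C-\frac14\log N$. By concavity,
$$\log\bigl(N^{1/4}q_N(x)\bigr)=\tfrac14\log N+\Lambda(R_1,\dots,R_N)\le C+\sum_i\lambda_iR_i.$$

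We show that the variance of the last sum tends to infinity. The inequalities of Harris and Kolmogorov, applied on dyadic blocks, give for a large $b$
$$\P\{M_i\ge-b\sqrt i\text{ for all }i\le N\}\ge(1-2/b^2)^{1+\log_2N}\ge cN^{-1/8}.$$
Concavity at the point $r_i=b\sqrt i$ now yields $\sum_i\lambda_i\sqrt i\ge c\log N$ for large $N$. By \eqref{cov} and the Cauchy--Schwarz inequality,
$$\mathrm{Var}\Bigl(\sum_i\lambda_iR_i\Bigr)\ge\frac c{\sqrt{\log N}}\sum_k\Bigl(\sum_{2^k\le i<2^{k+1}}\lambda_i\sqrt i\Bigr)^2\ge c\sqrt{\log N}.$$
The sum is centered Gaussian. So for each $\eps>0$, with probability at least $1/2$ we have $N^{1/4}q_N(x)<\eps$ infinitely often. These events decrease as $\eps\to0$ and $x\to\infty$, and \eqref{liminf} follows.

3. {\it Open questions.}

The last example is a perturbed martingale. We do not know whether the factor $l_{x,\omega}$ is bounded above and below when $m=1$ and $S_n$ is itself a martingale. Nor do we know the weakest addition to (QIP) that gives regular variation. Beyond (QIP), the martingale was used only to obtain the tightness estimate \eqref{tight}.

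Lemmas~\ref{CONT} and~\ref{VISITS} do not involve Brownian motion. It is natural to ask for versions of Theorem~\ref{EXP} with stable limits, and with functionals such as fractional integrals that have no finite-dimensional Markov state.

\end{document}
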